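\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Pro}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}

\newcommand{\RR}{\mathbf{R}}
\newcommand{\Sph}{\mathbf{S}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hess}{Hess}

\title{Uniqueness of cylindrical blowups and Gaussian moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Colding and Minicozzi proved that if one blowup of a mean curvature flow at a singularity is a multiplicity one round cylinder, then every blowup there is that same cylinder. We give a short proof, for Brakke flows of hypersurfaces in all dimensions, by testing Brakke's inequality with an explicit polynomial of degree four. Up to a summable error, the Gaussian integral of this polynomial drops whenever the axis of the cylinder turns, and so the axis converges. The part of the flow that is far from the origin enters with a favorable sign, and we never need to know how much of the flow is graphical.
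\end{abstract}

\maketitle

\section{Introduction}

We give a short proof that a mean curvature flow has only one blowup at a singularity where some blowup is a round cylinder. This is the main theorem of Colding and Minicozzi's paper \cite{CM2}.

The difficulty in the theorem is that the cylinder is not compact, so only a piece of the flow is a graph over it. Rather than cutting the flow off and estimating the error, we integrate polynomials over all of it. From the theory of the flow we use only Brakke's inequality, the existence of self-similar blowups, and the local regularity theorem in its qualitative form.

\vskip2mm
A family of hypersurfaces $M_t\subset\RR^{n+1}$ is a mean curvature flow (MCF) if its velocity is the mean curvature vector $\HH$. We allow weak solutions. Throughout, a MCF is an $n$-dimensional integral Brakke flow with bounded area ratios: for some $\lambda_0$, the mass of $M_t$ in any ball of radius $r$ is at most $\lambda_0\,r^n$. This covers the flows from section 7 of \cite{W2} that are used in \cite{CM2}, and so it covers flows of closed embedded hypersurfaces both at and after the first singular time.

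\subsection{Tangent flows}

Place the singular point at the origin of space-time. A tangent flow is a limit of the flows $r_i^{-1}M_{r_i^2t}$ for some sequence $r_i\to0$. The point is \emph{cylindrical} if some tangent flow is, for $t<0$, a rotation of the multiplicity one shrinking cylinder $\sqrt{-t}\,\big(\Sph^k_{\sqrt{2k}}\times\RR^{n-k}\big)$, where $1\le k\le n$.\footnote{Such a tangent flow vanishes for $t\geq0$ by the monotonicity formula, so only negative times matter.} These are the generic singularities; see \cite{CM1}.

\begin{Thm}[Colding--Minicozzi]\label{t:main}
A MCF in $\RR^{n+1}$ has exactly one tangent flow at each cylindrical singular point. In other words, all tangent flows there are the same multiplicity one cylinder, with the same axis.
\end{Thm}

The proof in \cite{CM2} combines the rigidity of cylinders from \cite{CIM}, two {\L}ojasiewicz inequalities with cutoff errors, and an iteration that enlarges the graphical region until those errors can be absorbed; see \cite{CM3} for higher codimension. Zhu, \cite{Z}, derived {\L}ojasiewicz inequalities by Taylor expansion, keeping the iteration. Ghosh, \cite{G}, gave a proof based on comparison flows, a non-concentration estimate and a three annulus lemma. Bamler and Lai, \cite{BL}, used pseudolocality and a time-dependent cutoff radius to reduce the flow to a system of ordinary differential inequalities.

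All of these arguments work with graphs over domains that grow in a quantified way. The proof below has no such step. It also uses no gradient {\L}ojasiewicz inequality, pseudolocality or barriers, and it does not assume \cite{CIM}. The earlier methods give further information, such as rates of convergence and higher order asymptotics, which is not part of Theorem \ref{t:main} and which we do not reprove.

\subsection{A finite dimensional model}\label{ss:model}

This subsection is only motivation. Write $x=(z,y)\in\RR^{k+1}\times\RR^{n-k}$ and set
\begin{equation}\label{e:wf}
w=|z|^2-2k\,,\qquad f=|y|^2-2(n-k)\,,
\end{equation}
so that the cylinder is $\{w=0\}$. Apart from rotations, the slow modes of the rescaled flow near the cylinder are $w\approx\langle Qy,y\rangle-2\Tr Q$, where $Q$ is a symmetric matrix. To leading order, $Q$ and the position $P$ of the axis satisfy
\begin{equation}
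Q'=-\frac1k\,Q^2\,,\qquad |P'|\le C\,|Q|^2\,;
\end{equation}
cf. \cite{AV}, \cite{SX}, \cite{BL}. One need not solve this system to see that $P$ converges. Taking the trace gives $|P'|\le-C\,k\,(\Tr Q)'$, so the path $P$ has finite length if $Q$ stays bounded. In the model, $\Tr Q$ is a multiple of the Gaussian integral of $wf$, and this integral makes sense on any hypersurface.

\subsection{The two inequalities}

Let $\phi=\HH+x^\perp/2$ be the velocity of the rescaled flow, let $\nn_y$ be the component of the unit normal along the axis, and let $D$ be the Euclidean gradient. We call $\nn_y$ the \emph{tilt}. The equation for $\Tr Q$ has an exact counterpart, valid on hypersurfaces that need not be close to a cylinder:
\begin{equation}\label{e:intro}
\int_\Sigma\langle f\,Dw-w\,Df,\phi\rangle\,\e^{-\frac{|x|^2}{4}}
=-2\int_\Sigma\left(|x|^2-2n\right)|\nn_y|^2\,\e^{-\frac{|x|^2}{4}}\,.
\end{equation}
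The last integrand is non-negative outside a fixed ball, whatever $\Sigma$ does there.

We will prove two inequalities. The first, Proposition \ref{p:tilt}, says that near a cylinder the last integral in \eqref{e:intro} controls the squared distance to the best fitting cylinder, up to an error that is quadratic in $\phi$. Because of the sign at infinity, this follows from a compactness argument. The second, Proposition \ref{p:mono}, says that the Gaussian integral of
\begin{equation}
\psi=\Lambda+a\,w^2+|z|^2f
\end{equation}
is essentially decreasing when the constants $a$ and $\Lambda$ are large, and that this remains true after adding a small term that detects rotation of the axis. Theorem \ref{t:main} then follows by summing over unit time intervals.

Several ingredients come from earlier work. The Jacobi fields of the cylinder are described in \cite{CM2}; we include the short proof. The positivity in Step 3 of Section \ref{s:tilt} is the second order obstruction found in \cite{CM3} and \cite{Z}. Lemma \ref{l:tail} is a relative of the Gaussian Poincar\'e inequality in \cite{CM2} and of the non-concentration estimates in \cite{ADS} and \cite{SWX}. Closest in technique is the work of Fang and Han, \cite{FH}, on cylinders over minimal cones. On the way to a {\L}ojasiewicz inequality, they fit the model by least squares, argue by compactness, and use the first variation to bound the tail of the distance by the tilt. Using Brakke's inequality with both signs, as in Lemma \ref{l:slow}, is also a known device; cf. \cite{N}. What appears to be new is the use of the sign in \eqref{e:intro}, and the test function $\psi$.

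\section{Gaussian moments of the rescaled flow}

This section records the standard facts that we use and two consequences of them. Fix a MCF with a cylindrical singularity at the origin, and let $k$ be the dimension of the spherical factor of one cylindrical tangent flow. The rescaled flow is $\Sigma_s=\e^{s/2}M_{-\e^{-s}}$. Constants $C$ may depend on the flow, but not on $s$. We write Gaussian integrals as
\begin{equation}
[g]_\Sigma=(4\pi)^{-\frac n2}\int_\Sigma g\,\e^{-\frac{|x|^2}4}\,,\qquad
[g]_s=[g]_{\Sigma_s}\,,\qquad F(\Sigma)=[1]_\Sigma\,.
\end{equation}
The bound on area ratios gives
\begin{equation}\label{e:moments}
\sup_s\,[\,|x|^m]_s<\infty\qquad\text{for every }m\geq0\,.
\end{equation}
In particular, if $\Sigma_{s_i}\to\Sigma$ as Radon measures, then $[p]_{s_i}\to[p]_\Sigma$ for every polynomial $p$.

\subsection{Standard facts}

Let $\nn$ be the unit normal, defined up to sign, and let $\nabla$ be the tangential gradient. Given a vector field $X$ on $\RR^{n+1}$, set
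\begin{equation}\label{e:dstar}
d^*X=\tfrac12\langle x,X\rangle-\dv_\Sigma X\,,\quad\text{so that}\quad
d^*(gX)=g\,d^*X-\langle\nabla g,X\rangle\,.
\end{equation}

\vskip1mm
\noindent{\bf (A) Brakke's inequality} (\cite{B}; see also \cite{L}). For almost every $s$, $\Sigma_s$ is an integral varifold whose mean curvature $\HH$ is locally in $L^2$ and is normal to $\Sigma_s$. Thus $\phi=\HH+x^\perp/2$ is normal, and the first variation formula reads
\begin{equation}\label{e:first}
[\langle X,\phi\rangle]_s=[d^*X]_s\,.
\end{equation}
For all $s_1<s_2$ and all test functions $h\geq0$ on $\RR^{n+1}$, we have\footnote{Brakke's inequality for $(-t)^{-n/2}\zeta(x/\sqrt{-t})$ and the first variation formula for $\zeta\,x$ give the integrated form of $\frac{d}{ds}\int_{\Sigma_s}\zeta\le\int_{\Sigma_s}\langle D\zeta-\zeta\,\HH,\phi\rangle$. Now take $\zeta=h\,\e^{-|x|^2/4}$.}
\begin{equation}\label{e:brakke}
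[h]_{s_2}-[h]_{s_1}\le\int_{s_1}^{s_2}\left[\langle Dh,\phi\rangle-h\,|\phi|^2\right]_s\,ds\,.
\end{equation}

\vskip1mm
\noindent{\bf (B) Blowups are shrinkers} (\cite{H}, \cite{I}, \cite{W1}). Every sequence $s_i\to\infty$ has a subsequence along which $\Sigma_{s_i}$ converges, as Radon measures, to an integral varifold $\Sigma$ with $\phi=0$. For $t<0$, the tangent flows are exactly the flows $\sqrt{-t}\,\Sigma$ that arise in this way.

\vskip1mm
\noindent{\bf (C) Local regularity} (\cite{B}, \cite{KT}, \cite{T}, \cite{ST}; see \cite{W2} for the flows used in \cite{CM2}). If the limit in (B) is a smooth properly embedded hypersurface with multiplicity one, then the convergence is smooth. That is, in each compact set, $\Sigma_{s_i}$ is eventually a multiplicity one normal graph over $\Sigma$ of a function that tends to zero smoothly.

\vskip2mm
In (A), $X$ and $h$ are at first smooth with compact support, but we may take them to be polynomials. To see this, let $g$ be $(1+|x|^2)^m$ times a cutoff function, and use $h=g^2$ in \eqref{e:brakke}. The integrand on the right is at most $2|Dg|^2-\frac12g^2|\phi|^2$. Removing the cutoff and using \eqref{e:moments}, we see that $[(1+|x|^2)^{2m}|\phi|^2]_s$ is locally integrable in $s$ for each $m$. Call $s$ a \emph{good time} if these integrals are all finite and $\Sigma_s$ is as in (A). Almost every time is good. By dominated convergence, \eqref{e:first} holds for polynomial $X$ at good times, and \eqref{e:brakke} holds for polynomial $h\geq0$ and all $s_1<s_2$.

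\subsection{Moments change slowly}

Taking $h=1$ shows that $F(\Sigma_s)$ is non-increasing. Therefore, with $j$ running over the large integers,
\begin{equation}\label{e:delta}
\delta_j\equiv F(\Sigma_j)-F(\Sigma_{j+1})\geq0\qquad\text{and}\qquad\sum_j\delta_j<\infty\,.
\end{equation}

\begin{Lem}\label{l:slow}
If $p$ is a polynomial and $j\le s\le j+1$, then $|[p]_s-[p]_j|\le C\sqrt{\delta_j}$. The constant is uniform over polynomials with bounded degree and coefficients.
\end{Lem}

\begin{proof}
Given $\sigma\in\RR$, use $h=(\sigma+p)^2$ in \eqref{e:brakke}. Since $\langle Dh,\phi\rangle-h|\phi|^2\le|Dp|^2$, expanding the square and using \eqref{e:moments} gives
\[
2\sigma\left([p]_s-[p]_j\right)\le\sigma^2\,\delta_j+C\,,
\]
with $C$ independent of $\sigma$. Now optimize in $\sigma$.
\end{proof}

\subsection{Distance to cylinders}

Let $\cG$ be the set of orthogonal projections of $\RR^{n+1}$ of rank $k+1$. This is a compact connected submanifold of the symmetric matrices, which we equip with the Hilbert--Schmidt norm. Given $P\in\cG$, put
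\[
z=Px\,,\qquad y=x-Px\,,\qquad \nn_y=\nn-P\nn\,,
\]
and define $w=w_P$ and $f=f_P$ by \eqref{e:wf}. Note that $w+f=|x|^2-2n$. The map $P\mapsto\Gamma_P=\{w_P=0\}$ is a bijection from $\cG$ to the rotations of $\Sph^k_{\sqrt{2k}}\times\RR^{n-k}$. We measure the squared distance from $\Sigma_s$ to $\Gamma_P$ by
\begin{equation}
W_s(P)=[w_P^2]_s\,.
\end{equation}

The tangent space $T_P\cG$ consists of the symmetric matrices $B$ that map the range of $P$ into its kernel and the kernel into the range. The derivative of $w_P=\langle Px,x\rangle-2k$ in the direction $B$ is
\begin{equation}\label{e:b}
b=\langle Bx,x\rangle=2\,\langle By,z\rangle\,.
\end{equation}
Hence the gradient of $W_s$ on $\cG$ is given by
\begin{equation}\label{e:gradW}
\langle\nabla W_s(P),B\rangle=2\,[w\,b]_s\,.
\end{equation}

\begin{Lem}\label{l:close}
If $s_i\to\infty$, $P_i\to P$ and $W_{s_i}(P_i)\to0$, then $\Sigma_{s_i}\to\Gamma_P$ smoothly with multiplicity one.
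\end{Lem}

\begin{proof}
Let $\Sigma$ be any subsequential limit given by (B). Since $[w_P^2]_\Sigma=0$, it is $\Gamma_P$ with some multiplicity function $\theta\geq0$. Since $\phi=0$ on $\Sigma$, the first variation formula gives $\int_{\Gamma_P}\theta\,\dv_{\Gamma_P}(\e^{-|x|^2/4}X)=0$ for every compactly supported tangent field $X$. Thus $\theta$ is constant. As $F(\Sigma_s)$ is monotone and one blowup is a multiplicity one rotation of $\Gamma_P$, we have $F(\Sigma)=F(\Gamma_P)$. So $\theta=1$, and (C) applies.
\end{proof}

\section{Identities on a general hypersurface}

In this section we insert two polynomial vector fields into the first variation formula. Fix a good time $s$, a projection $P\in\cG$ and $B\in T_P\cG$. We do not assume that $\Sigma_s$ is close to $\Gamma_P$. Define an excess $E$ and an error term $N$ by
\begin{align}
E&=\left[(1+|x|^2)\left(w^2+|\nn_y|^2\right)\right]_s\,,\label{e:E}\\
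N&=\left[(1+w^2)\,|\phi|^2\right]_s+|\nabla W_s(P)|^2\,.\label{e:N}
\end{align}

For any symmetric matrix $S$, we have $d^*D\langle Sx,x\rangle=\langle Sx,x\rangle-2\Tr S+2\langle S\nn,\nn\rangle$. Taking $S$ to be $P$, $I-P$ and $B$ in turn gives
\begin{equation}\label{e:three}
d^*Dw=w-2|\nn_y|^2\,,\qquad d^*Df=f+2|\nn_y|^2\,,\qquad d^*Db=b+2\langle B\nn,\nn\rangle\,.
\end{equation}
The case $B=0$ of the next lemma is \eqref{e:intro}.

\begin{Lem}\label{l:green}
If $q=f+b$, then
\begin{equation}
\Big|\,[\langle q\,Dw-w\,Dq,\phi\rangle]_s+2\left[(|x|^2-2n)\,|\nn_y|^2\right]_s\Big|\le2\,|B|\,E\,.
\end{equation}
\end{Lem}

\begin{proof}
When we apply \eqref{e:dstar}, the two terms $\langle\nabla q,\nabla w\rangle$ cancel. So \eqref{e:three} gives
\begin{align*}
d^*(q\,Dw-w\,Dq)&=q\left(w-2|\nn_y|^2\right)-w\left(q+2|\nn_y|^2+2\langle B\nn,\nn\rangle\right)\\
&=-2\,(|x|^2-2n)\,|\nn_y|^2-2\left(b\,|\nn_y|^2+w\,\langle B\nn,\nn\rangle\right).
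\end{align*}
By \eqref{e:b}, $|b|\le|B|\,|x|^2$ and $|\langle B\nn,\nn\rangle|\le2\,|B|\,|\nn_y|$. The last parenthesis is therefore bounded in absolute value by $|B|\,(1+|x|^2)(w^2+|\nn_y|^2)$, and the lemma follows from \eqref{e:first}.
\end{proof}

The second vector field shows that the tilt controls $w$ far from the origin.

\begin{Lem}\label{l:tail}
We have $\left[(|x|^2-4n-16)\,w^2\right]_s\le64\,k\left[|\nn_y|^2\right]_s+C\sqrt{E\,N}$.
\end{Lem}

\begin{proof}
Let $X=w^2x-4\,w\,Dw$. By \eqref{e:dstar} and \eqref{e:three},
\begin{align*}
d^*X&=\left(\tfrac12|x|^2-n\right)w^2-2w\,\langle x,\nabla w\rangle-4w\left(w-2|\nn_y|^2\right)+4\,|\nabla w|^2\\
&=\tfrac14\left(|x|^2-4n-16\right)w^2+\left|\tfrac12\,w\,x-2\,\nabla w\right|^2+8\,w\,|\nn_y|^2\,.
\end{align*}
The last term is at least $-16k\,|\nn_y|^2$, since $w\geq-2k$. On the other hand, $|X|\le|x|\,|w|\,(|w|+8)$, so \eqref{e:first} and the Cauchy--Schwarz inequality give $[d^*X]_s\le C\sqrt{E\,N}$.
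\end{proof}

\section{The tilt controls the distance to a cylinder}\label{s:tilt}

We now prove the first of our two inequalities.

\begin{Pro}\label{p:tilt}
There exists $\eps\in(0,1)$ so that if $s\geq1/\eps$ is a good time and $P\in\cG$ satisfies $W_s(P)\le\eps$, then
\begin{equation}\label{e:tilt}
\eps\,E\le\left[(|x|^2-2n)\,|\nn_y|^2\right]_s+\frac{N}{\eps}\,.
\end{equation}
\end{Pro}

\subsection{Jacobi fields}

Let $\cL=\Delta_\Sigma-\frac12\langle x,\nabla\,\cdot\,\rangle$ be the drift Laplacian. Where $\Sigma_s$ is smooth, each function $p$ on $\RR^{n+1}$ satisfies $\Delta_\Sigma p=\dv_\Sigma Dp+\langle Dp,\HH\rangle$ and hence $\cL p=\langle Dp,\phi\rangle-d^*Dp$. So \eqref{e:three} gives
\begin{equation}\label{e:Lw}
\cL w+w=2\,|\nn_y|^2+2\,\langle z,\phi\rangle\,.
\end{equation}
We will need the solutions of the homogeneous equation on the cylinder.

\begin{Lem}\label{l:kernel}
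If $\cL v+v=0$ on $\Gamma=\Gamma_P$ and $[v^2]_\Gamma<\infty$, then
\begin{equation}\label{e:kernel}
v=\langle Qy,y\rangle-2\Tr Q+b\,,
\end{equation}
where $Q$ is a symmetric endomorphism of the kernel of $P$, and $b$ is given by \eqref{e:b} for some $B\in T_P\cG$.
\end{Lem}

\begin{proof}
The Gaussian $L^2$ space of $\Gamma$ has an orthogonal basis of products $u$ of a spherical harmonic of degree $l$ in $z$ and a Hermite polynomial of degree $m$ in $y$. These satisfy $\cL u=-\mu\,u$ with $\mu=\frac{l(l+k-1)}{2k}+\frac m2$. Test the equation for $v$ against $u$ times a cutoff function, putting all derivatives on the test function. Removing the cutoff gives $(1-\mu)[v\,u]_\Gamma=0$. Finally, $\mu=1$ only when $(l,m)$ is $(0,2)$ or $(1,1)$.
\end{proof}

\subsection{The proof of Proposition \ref{p:tilt}}

\begin{proof}[Proof of Proposition \ref{p:tilt}]
Suppose that the claim fails for $\eps=1/i$, for every $i\geq 2$. We get good times $s_i\to\infty$ and projections $P_i$ with $W_{s_i}(P_i)\to0$ and
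\[
\left[(|x|^2-2n)\,|\nn_y|^2\right]_{s_i}+i\,N_i<\frac{E_i}{i}\,.
\]
The first term is at least $-2n\,E_i$. It follows that $E_i>0$ and
\begin{equation}\label{e:contra}
\frac{N_i}{E_i}\to0\,,\qquad\limsup_{i\to\infty}\,\frac1{E_i}\left[(|x|^2-2n)\,|\nn_y|^2\right]_{s_i}\le0\,.
\end{equation}
Pass to a subsequence with $P_i\to P$. By Lemma \ref{l:close}, $\Sigma_{s_i}\to\Gamma=\Gamma_P$ smoothly. Nothing changes if $\Sigma_{s_i}$ and $P_i$ are rotated together. So, after rotations that tend to the identity, we may assume that $P_i=P$.

\vskip2mm
\noindent{\bf Step 1: The limiting Jacobi field.}
Let $v_i$ be the restriction of $w/\sqrt{E_i}$ to $\Sigma_{s_i}$, so that $[v_i^2]_{s_i}\le1$. On each compact set, for large $i$, we use the graph to regard $v_i$ as a function on $\Gamma$. By \eqref{e:Lw},
\[
\cL_i\,v_i+v_i=2\,|\nn_y|\,\frac{|\nn_y|}{\sqrt{E_i}}+2\,\frac{\langle z,\phi\rangle}{\sqrt{E_i}}\,,
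\]
where the drift Laplacians $\cL_i$ of $\Sigma_{s_i}$ converge smoothly to that of $\Gamma$. The right side tends to zero in $L^2_{loc}$. Indeed, $|\nn_y|\to0$ locally uniformly, $|\nn_y|/\sqrt{E_i}$ is bounded in $L^2_{loc}$, and $[|\phi|^2]_{s_i}\le N_i=o(E_i)$. The interior $W^{2,2}$ estimate and Rellich's theorem give a subsequence with $v_i\to v$ in $W^{1,2}_{loc}(\Gamma)$, where $\cL v+v=0$ and $[v^2]_\Gamma\le1$. Thus $v$ has the form \eqref{e:kernel}.

The graph is the zero set of $|z|^2-2k-\sqrt{E_i}\;v_i(\sqrt{2k}\,z/|z|,y)$. Along the graph, the Euclidean gradient of this function has axial part $-\sqrt{E_i}\,\nabla_yv_i$, and its length tends to $2\sqrt{2k}$ locally uniformly. Therefore
\begin{equation}\label{e:tiltlimit}
\frac{|\nn_y|^2}{E_i}\to\frac{|\nabla_yv|^2}{8k}\qquad\text{in }L^1_{loc}(\Gamma)\,.
\end{equation}

\vskip2mm
\noindent{\bf Step 2: The rotation vanishes.}
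Let $b$ be the last term of $v$ in \eqref{e:kernel}. By \eqref{e:gradW} and \eqref{e:contra}, $[v_i\,b]_{s_i}\to0$. By the Cauchy--Schwarz inequality and \eqref{e:moments}, the region $|x|>R$ contributes at most $C/R$ to this integral, uniformly in $i$. Hence $[v\,b]_\Gamma=0$. Since $b$ is odd in $z$ and $v-b$ does not depend on $z$, we get $[b^2]_\Gamma=0$. So $v=\langle Qy,y\rangle-2\Tr Q$ and $\nabla_yv=2\,Qy$.

\vskip2mm
\noindent{\bf Step 3: The quadratic part vanishes.}
If $R^2\geq2n$, then discarding the region $|x|>R$ can only decrease the integral in \eqref{e:contra}. Using \eqref{e:tiltlimit} on the rest, and then letting $R\to\infty$, we get
\[
\left[(|x|^2-2n)\,|Qy|^2\right]_\Gamma\le0\,.
\]
Choose orthonormal coordinates $y_\alpha$ on the axis in which $Q$ is diagonal, with eigenvalues $\kappa_\alpha$. On $\Gamma$ we have $|x|^2-2n=\sum_\beta(y_\beta^2-2)$. For the normalized Gaussian measure on $\Gamma$, the $y_\alpha$ are independent, with second moment $2$ and fourth moment $12$. Thus
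\[
\left[(|x|^2-2n)\,|Qy|^2\right]_\Gamma=\sum_{\alpha,\beta}\kappa_\alpha^2\left[y_\alpha^2\,(y_\beta^2-2)\right]_\Gamma=8\,F(\Gamma)\,|Q|^2\,.
\]
We conclude that $Q=0$, and so $v=0$.

\vskip2mm
\noindent{\bf Step 4: No excess is left at infinity.}
Since $v=0$, Step 1 shows that the Gaussian integral of $w^2+|\nn_y|^2$ over the part of $\Sigma_{s_i}$ in any fixed ball is $o(E_i)$. Outside a fixed ball, we have
\[
1+|x|^2\le2\left(|x|^2-4n-16\right)\le2\left(|x|^2-2n\right).
\]
It follows from \eqref{e:contra} that
\[
\left[(1+|x|^2)\,|\nn_y|^2\right]_{s_i}\le2\left[(|x|^2-2n)\,|\nn_y|^2\right]_{s_i}+o(E_i)\le o(E_i)\,.
\]
Using this and $N_i=o(E_i)$ in Lemma \ref{l:tail} gives
\[
\left[(1+|x|^2)\,w^2\right]_{s_i}\le2\left[(|x|^2-4n-16)\,w^2\right]_{s_i}+o(E_i)\le o(E_i)\,.
\]
The two left sides add up to $E_i>0$, which is a contradiction.
\end{proof}

\section{The decreasing moment and uniqueness}

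In this section we prove the second inequality and deduce Theorem \ref{t:main}. From now on, $\eps$ is the constant from Proposition \ref{p:tilt}.

\subsection{The test function}

\begin{Pro}\label{p:mono}
There are constants $a$ and $\Lambda$ so that the following holds. Given $P\in\cG$ and $B\in T_P\cG$ with $|B|\le\eps/2$, set
\begin{equation}
\psi_P=\Lambda+a\,w^2+|z|^2f\qquad\text{and}\qquad h=\psi_P+w\,b\,.
\end{equation}
Then $h\geq0$ on $\RR^{n+1}$. Moreover, if $s\geq1/\eps$ is a good time and $W_s(P)\le\eps$, then
\begin{equation}\label{e:mono}
\left[\langle Dh,\phi\rangle-h\,|\phi|^2\right]_s\le-\frac\eps2\,W_s(P)+\frac2\eps\,|\nabla W_s(P)|^2\,.
\end{equation}
\end{Pro}

\begin{proof}
Take $a=2+2/\eps$ and let $q=f+b$. Since $|z|^2=w+2k$, we have $h=\Lambda+a\,w^2+2k\,f+w\,q$. Therefore
\[
Dh=(q\,Dw-w\,Dq)+Y\,,\qquad\text{where }\ Y=2w\,Dq+2a\,w\,Dw+4k\,y\,.
\]
Lemma \ref{l:green} and Proposition \ref{p:tilt} give
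\[
[\langle q\,Dw-w\,Dq,\phi\rangle]_s\le-2\eps\,E+\frac{2N}\eps+2\,|B|\,E\le-\eps\,E+\frac{2N}\eps\,.
\]
Because $\phi$ is normal, $|\langle y,\phi\rangle|\le|y|\,|\nn_y|\,|\phi|$. Hence $|\langle Y,\phi\rangle|\le C\,|x|\,(|w|+|\nn_y|)\,|\phi|$, and so
\[
[\langle Y,\phi\rangle]_s\le\frac\eps2\,E+C_1\left[|\phi|^2\right]_s\,,
\]
where $C_1$ depends only on $n$ and $\eps$. Adding these bounds and using $E\geq W_s(P)$, we get
\begin{equation}\label{e:almost}
[\langle Dh,\phi\rangle]_s\le-\frac\eps2\,W_s(P)+\frac2\eps\,|\nabla W_s(P)|^2+\left[\Big(C_1+\frac2\eps\,(1+w^2)\Big)|\phi|^2\right]_s\,.
\end{equation}

It remains to choose $\Lambda$. By \eqref{e:b}, $|w\,b|\le2\,|w|\,|y|\,|z|\le w^2+|y|^2|z|^2$. Thus, on all of $\RR^{n+1}$,
\[
|z|^2f+w\,b\geq-w^2-2(n-k)(w+2k)\geq-2\,w^2-C_2\,,
\]
where $C_2$ depends only on $n$. With $\Lambda=C_1+C_2+2/\eps$, we get $h\geq C_1+\frac2\eps(1+w^2)$. So $h$ is positive, and \eqref{e:almost} gives \eqref{e:mono}.
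\end{proof}

\subsection{Uniqueness of tangent flows}

We apply Proposition \ref{p:mono} on unit time intervals. On each interval we use the cylinder that fits best at its start.

\begin{proof}[Proof of Theorem \ref{t:main}]
For each large integer $j$, let $P_j$ minimize $W_j$ on $\cG$, and set $d_j=W_j(P_j)$. Note that $\nabla W_j(P_j)=0$. Put $\Psi_s(P)=[\psi_P]_s\geq0$. By Lemma \ref{l:slow} and \eqref{e:gradW}, for $j\le s\le j+1$ we have
\begin{equation}\label{e:slow}
|W_s-W_j|+|\nabla W_s-\nabla W_j|+|\Psi_s-\Psi_j|\le C\sqrt{\delta_j}\qquad\text{on }\cG\,.
\end{equation}

\vskip2mm
\noindent{\bf Step 1: One unit of time.}
Suppose that $j$ is large and $d_j\le\eps/2$. For $j\le s\le j+1$, \eqref{e:slow} gives $W_s(P_j)\le\eps$ and $|\nabla W_s(P_j)|^2\le C\,\delta_j$. Use \eqref{e:brakke} on this interval, with the function $h$ from Proposition \ref{p:mono} for $P=P_j$. Since $[h]_s=\Psi_s(P_j)+\frac12\langle\nabla W_s(P_j),B\rangle$, maximizing over $|B|\le\eps/2$ yields
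\begin{equation}\label{e:step}
\frac\eps4\,|\nabla W_{j+1}(P_j)|+\frac\eps2\int_j^{j+1}W_s(P_j)\,ds\le\Psi_j(P_j)-\Psi_{j+1}(P_j)+C\,\delta_j\,.
\end{equation}

\vskip2mm
\noindent{\bf Step 2: The flow stays near the cylinders.}
By \eqref{e:slow}, the right side of \eqref{e:step} is at most $C\sqrt{\delta_j}$. So if $j$ is large and $d_j\le\eps/2$, then
\begin{equation}\label{e:stay}
d_{j+1}\le W_{j+1}(P_j)\le\int_j^{j+1}W_s(P_j)\,ds+C\sqrt{\delta_j}\le C'\sqrt{\delta_j}\le\frac\eps2\,.
\end{equation}
Since one tangent flow is a cylinder, $W_{s_i}(P)\to0$ for some $P$ and some $s_i\to\infty$. By \eqref{e:slow}, $\liminf d_j=0$. Induction now shows that \eqref{e:step} and \eqref{e:stay} hold for all large $j$. In particular, $d_j\to0$ and $W_{j+1}(P_j)\to0$.

\vskip2mm
\noindent{\bf Step 3: Changing the axis.}
Let $\ell_j$ be the distance in $\cG$ from $P_j$ to $P_{j+1}$. The function $b$ vanishes on $\Gamma_P$ only if $B=0$, so there is $c=c(n,k)>0$ with $[b^2]_{\Gamma_P}\geq c\,|B|^2$. We claim that, for all large $j$,
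\begin{equation}\label{e:change}
|\nabla W_{j+1}(P_j)|\geq c\,\ell_j\qquad\text{and}\qquad|\Psi_{j+1}(P_{j+1})-\Psi_{j+1}(P_j)|\le\frac{\eps\,c}8\,\ell_j\,.
\end{equation}

It is enough to prove this along a subsequence of any given sequence $j\to\infty$, so assume that $P_j\to P$ and $P_{j+1}\to\tilde P$. By Step 2 and Lemma \ref{l:close}, $\Sigma_{j+1}$ converges to both $\Gamma_P$ and $\Gamma_{\tilde P}$. Hence $\tilde P=P$. The functions $W_{j+1}$ and $\Psi_{j+1}$ are quadratic polynomials in the entries of the projection, and their coefficients are Gaussian integrals over $\Sigma_{j+1}$ of fixed polynomials. They therefore converge smoothly on $\cG$ to
\[
\overline W(P')=[w_{P'}^2]_{\Gamma_P}\qquad\text{and}\qquad\overline\Psi(P')=[\psi_{P'}]_{\Gamma_P}\,.
\]
Since $w_P=0$ on $\Gamma_P$, at $P$ we have $\Hess\overline W(B,B)=2\,[b^2]_{\Gamma_P}\geq2c\,|B|^2$. The reflection $2P-I$ preserves $\Gamma_P$, so $\overline\Psi$ is invariant under conjugation by it. This conjugation fixes $P$ and acts as $-1$ on $T_P\cG$, so $\nabla\overline\Psi(P)=0$.

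Consequently, for large $j$ in the subsequence, $\Hess W_{j+1}\geq c$ and $|\nabla\Psi_{j+1}|\le\eps c/8$ along a minimizing geodesic from $P_{j+1}$ to $P_j$. Since $\nabla W_{j+1}(P_{j+1})=0$, integrating along this geodesic gives \eqref{e:change}.

\vskip2mm
\noindent{\bf Step 4: Summing.}
Combining \eqref{e:step} and \eqref{e:change}, we get for all large $j$ that
\begin{equation}
\frac{\eps\,c}8\,\ell_j\le\Psi_j(P_j)-\Psi_{j+1}(P_{j+1})+C\,\delta_j\,.
\end{equation}
Since $\Psi_j\geq0$ and $\sum\delta_j<\infty$, it follows that $\sum\ell_j<\infty$. Thus $P_j$ converges to some $P_\infty\in\cG$.

Finally, let $s_i\to\infty$ be any sequence and let $j_i$ be the integer part of $s_i$. By \eqref{e:slow} and Step 2, $W_{s_i}(P_{j_i})\to0$. Lemma \ref{l:close} shows that $\Sigma_{s_i}\to\Gamma_{P_\infty}$ smoothly with multiplicity one. So every tangent flow is $\sqrt{-t}\,\Gamma_{P_\infty}$.
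\end{proof}

\end{document}
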